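\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Fqn}{\F_q^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Sidorenko systems and their shortest equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system of $m$ linear equations in $k$ variables over $\F_q$ is \emph{Sidorenko} if random sets asymptotically minimise its number of solutions among subsets of $\Fqn$ of a given density. By work of Kam\v{c}ev, Liebenau and Morrison, such a system must be translation invariant and one of its shortest equations must be Sidorenko.

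We prove two converses, valid over every finite field and for any number of equations. Firstly, these conditions are sufficient for all but an exponentially small proportion of the systems containing any given equation of length at most $k/q^m$. Secondly, an arbitrary system has a Sidorenko subdivision if and only if it is translation invariant and one of its minimal equations is Sidorenko. It follows that Sidorenko systems need not have any block structure, and we answer two questions of Kam\v{c}ev, Liebenau and Morrison. The method also shows that every bipartite graph can be made Sidorenko by replacing edges with paths of odd length.
\end{abstract}

\section{Introduction}

A graph $F$ is \emph{Sidorenko} if, among all graphs of a given edge density, the random graph asymptotically minimises the number of copies of $F$. Sidorenko~\cite{sid} conjectured that all bipartite graphs have this property. His conjecture was confirmed for many families, often by the entropy method (see~\cite{ckll,cl,ill,ls,sze}), before a counterexample was announced in 2026~\cite{openai}.

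This paper is mainly concerned with the arithmetic version of the property, introduced by Saad and Wolf~\cite{sw}. A system $L$ of linear equations over $\F_q$ is \emph{Sidorenko} if every $A\subseteq\Fqn$ contains, asymptotically, at least as many solutions to $L$ as a random set of the same density. (Precise definitions are in Section~\ref{sec:not}. All systems in our theorems are irredundant, that is, they do not force two variables to be equal.) By results of Saad and Wolf~\cite{sw} and of Fox, Pham and Zhao~\cite{fpz}, a single equation is Sidorenko exactly when its non-zero coefficients split into pairs with sum zero. The central problem in the area is to find a characterisation for systems.

Kam\v{c}ev, Liebenau and Morrison~\cite{klm,klm2} obtained conditions in both directions. Their results show that
\begin{equation}\label{eq:nec}
\parbox{0.8\textwidth}{a Sidorenko system is translation invariant, and at least one of the shortest equations that it induces is Sidorenko.}
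\end{equation}
On the other hand, they proved that a system is Sidorenko if it admits a \emph{graph template} which is a tree. Here a graph template is a partition of the variables into tuples $\mathbf{x}^{(1)},\dots,\mathbf{x}^{(r)}$ such that each defining equation reads $L'(\mathbf{x}^{(i)})=L'(\mathbf{x}^{(j)})$ for some linear form $L'$ and some $i\ne j$. This equation is recorded as an edge $ij$, and parallel edges are allowed. Further obstructions were found in~\cite{alt,al,dlz,ver}, and further examples come from Sidorenko graphs and hypergraphs~\cite{cclsv}; see~\cite{fy2} for a recent account. The known sufficient conditions require a great deal of exact symmetry, and it was suggested in~\cite[Section~5]{klm} that some block structure of this kind is unavoidable.

Our first result says that, for typical systems with a short equation, no further structure is needed: the necessary condition~\eqref{eq:nec} is the characterisation. The \emph{length} of an equation is its number of non-zero coefficients, $s(L)$ is the least length of an equation induced by $L$, and a variable is \emph{free} if it appears in no equation.

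\begin{thm}\label{thm:typical}
For every prime power $q$ and every $m\ge2$ there is $c>0$ such that the following holds for large $k$. Let $E$ be any translation-invariant equation on $x_1,\dots,x_k$ of length between $3$ and $k/q^m$. Then all but a proportion $e^{-ck}$ of the translation-invariant $(m\times k)$-systems $L$ that induce $E$ and have no free variables satisfy
\[
L\text{ is Sidorenko}\iff E\text{ is Sidorenko}.
\]
\end{thm}

Systems of two equations have received particular attention~\cite{alt,al,dlz,klm}. For these we can allow the shortest equation to involve almost half of the variables.

\begin{thm}\label{thm:two}
For every prime power $q$ and every $\eps>0$ there is $c>0$ such that the following holds for large $k$ and $3\le s\le(1/2-\eps)k$. Among the translation-invariant $(2\times k)$-systems $L$ with $s(L)=s$ and no free variables, all but a proportion $e^{-ck}$ have a unique shortest equation up to scaling, and are Sidorenko if and only if that equation is.
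\end{thm}

For even $s$, a proportion at least $s^{-q}$ of the equations of length $s$ are Sidorenko, so the exceptional systems are negligible even among those satisfying~\eqref{eq:nec}. Exceptions do exist, see Example~\ref{ex:exception}.

Our second characterisation applies to every system. To \emph{subdivide} a variable $x$ is to replace it throughout by $x+\lambda(y-z)$, where $y,z$ are new variables and $\lambda\in\F_q^\times$. A \emph{subdivision} of $L$ is the result of a sequence of such steps. This is the analogue of replacing an edge of a graph by a path of odd length, and it has no effect on whether a single equation is Sidorenko. An equation induced by $L$ is \emph{minimal} if its support is minimal under inclusion among the equations induced by $L$.

\begin{thm}\label{thm:sub}
An $(m\times k)$-system over $\F_q$ has a Sidorenko subdivision if and only if it is translation invariant and at least one of its minimal equations is Sidorenko. In that case it suffices to subdivide $m-1$ of the variables, at most $m^3k$ times in total.
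\end{thm}

These three theorems are proved in Section~\ref{sec:char}. They rest on a new sufficient condition, proved in Section~\ref{sec:crit}. Two columns $v,-v$ of a matrix form a \emph{cancelling pair}. The \emph{asymmetry} $u(L)$ is the least number of columns whose removal leaves a union of disjoint cancelling pairs. Thus $u(L)=0$ exactly when $L$ has a template with two vertices. We write $e_1,\dots,e_m$ for the standard basis of $\F_q^m$.

\begin{thm}\label{thm:crit}
Let $m\ge 2$ and let $L$ be a translation-invariant $(m\times k)$-system whose first row is Sidorenko. Let $\nu(\lambda)$ be the number of entries equal to $\lambda$ in that row. Suppose that, for all $\lambda\in\F_q^\times$ and $2\le j\le m$, at least $\nu(\lambda)+2m^2u(L)$ columns of $L$ are equal to $\lambda e_j$. Then $L$ is Sidorenko.
\end{thm}

Kam\v{c}ev, Liebenau and Morrison asked whether there is a Sidorenko system that is not generated by Sidorenko equations~\cite[Question~5.4]{klm}, and expected that there is not. They also asked whether a $C_4$ template can give a Sidorenko system that has no tree template~\cite[Question~5.5]{klm}. We answer both questions in Section~\ref{sec:templates}.

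\begin{thm}\label{thm:questions}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every $q\ge3$ there is a Sidorenko $(2\times9)$-system over $\F_q$ that induces only one Sidorenko equation, up to scaling.
\item For every odd $q\ge5$ there is a Sidorenko system over $\F_q$ that has a $C_4$ template and is not equivalent to any system with a tree template.
\end{enumerate}
\end{thm}

The method applies to graphs as well. Various subdivisions of graphs are known to be Sidorenko, by work of Conlon, Kim, Lee and Lee~\cite{ckll} and of Im, Li and Liu~\cite{ill}, and Conlon and Lee~\cite{cl} proved that every bipartite graph has a Sidorenko blow-up. In Section~\ref{sec:graphs} we show that Sidorenko's conjecture is true up to parity-preserving subdivision.

\begin{thm}\label{thm:graph}
Every bipartite graph can be turned into a Sidorenko graph by replacing some of its edges with paths of odd length. In particular, every graph has a Sidorenko subdivision.
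\end{thm}

The idea behind the proofs is that a short Sidorenko equation has a surplus of solutions, which can be spent on the other equations. The surplus is measured by how far the entropy of a short sum $T$ of random elements of $A$ falls below its maximum. We show that the cost of the asymmetry of the system is at most a sum of entropy increments of long random walks started at $T$. The increments of each walk add up to at most the surplus, so late increments are affordable.

The argument builds on the entropy method of~\cite{ckll,ls,sze}, which was brought to linear systems in~\cite{klm}, and on the monotonicity of entropy increments due to Kaimanovich and Vershik~\cite{kv}. The way we use Lemma~\ref{lem:decouple} was suggested by the argument of Gishboliner, Shapira and Wigderson~\cite{gsw} that produces many long odd cycles from short ones, and by its arithmetic counterpart due to Gir\~ao, Hurley, Illingworth and Michel~\cite{ghim}. Those arguments give polynomial lower bounds rather than the random count.

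\subsection{Notation and definitions}\label{sec:not}

An \emph{$(m\times k)$-system} is an $m\times k$ matrix $L$ of rank $m\ge1$ over $\F_q$. The equations \emph{induced} by $L$ are the non-zero vectors in its row space, and systems with the same row space are \emph{equivalent}. A matrix is \emph{translation invariant} if its columns sum to zero. For $v\in\F_q^m$ and $x\in\Fqn$ write $vx=(v_1x,\dots,v_mx)\in(\Fqn)^m$.

Let $L$ have columns $c_1,\dots,c_k$ and let $A\subseteq\Fqn$ be non-empty. With $X_1,\dots,X_k$ independent and uniform on $A$, put
\[
\rho_L(A)=q^{nm}\,\Pr(c_1X_1+\dots+c_kX_k=0).
\]
This is the number of solutions in $A$ divided by $|A|^k/q^{nm}$. A system is \emph{irredundant} if it induces no equation $x_i-x_j=0$. As in~\cite{klm}, an irredundant system is \emph{Sidorenko} if $\rho_L(A)\ge1$ for all $n$ and all non-empty $A\subseteq\Fqn$. We will use the standard fact that sets may be replaced by weights (see~\cite{fpz}).

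\begin{obs}\label{obs:weights}
If $L$ is Sidorenko and $X_1,\dots,X_k$ are independent with a common distribution $f$ on $\F_q$, then $q^m\,\Pr(\sum_ic_iX_i=0)\ge1$.
\end{obs}

Indeed, put each $x\in\Fqn$ into $A$ independently with probability $f(x_1)$. By irredundancy almost all solutions in $\Fqn$ have distinct entries, so the expected proportion of them that lie in $A$ tends to $q^{m-k}\Pr(\sum_ic_iX_i=0)$ as $n\to\infty$. On the other hand $\E(|A|/q^n)^k\ge q^{-k}$ by convexity.

\section{Proof of Theorem~\ref{thm:crit}}\label{sec:crit}

All random variables take finitely many values and logarithms are natural. We write $H$ for entropy, $I$ for mutual information, and $\KL{U}{V}$ for the relative entropy of the distribution of $U$ with respect to that of $V$. If $Z$ takes values in a finite abelian group $\Gamma$, its \emph{deficiency} is
\[
\Delta(Z)=\log|\Gamma|-H(Z)\ge0.
\]
We need the following standard facts, see~\cite{ct}.
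\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $H(U,V)\le H(U)+H(V)$, with equality if $U,V$ are independent. In particular, the deficiency of a random vector is at least that of its first coordinate.
\item\label{E2} For any function $g$ we have $\KL{g(U)}{g(V)}\le\KL{U}{V}$ and $I(g(U);V)\le I(U;V)$.
\item\label{E3} If $U^*,V^*$ are independent and $V^*$ is distributed as $V$, then
\[
\KL{(U,V)}{(U^*,V^*)}=I(U;V)+\KL{U}{U^*}.
\]
\item\label{E4} If $S,S',V$ are independent and $\Gamma$-valued, then
\[
H(S+S'+V)-H(S+S')\le H(S+V)-H(S).
\]
\end{enumerate}
The last of these is the Kaimanovich--Vershik inequality~\cite{kv}. It restates the data processing inequality $I(V;S+S'+V)\le I(V;S+V)$.

Our first lemma takes the place of the Cauchy--Schwarz inequality when the two sides of a system have different distributions.

\begin{lem}\label{lem:jensen}
If $P,Q$ are independent and $\Gamma$-valued, then
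\[
\log\big(|\Gamma|\,\Pr(P=Q)\big)\ge\Delta(P)-\KL{P}{Q}.
\]
\end{lem}

\begin{proof}
Let $p_Q(z)=\Pr(Q=z)$. By Jensen's inequality,
\[
\log\Pr(P=Q)=\log\E\, p_Q(P)\ge\E\log p_Q(P)=-H(P)-\KL{P}{Q}.\qedhere
\]
\end{proof}

The second bounds the cost of making the terms of a sum independent.

\begin{lem}\label{lem:decouple}
Let $S,V_1,\dots,V_t$ be $\Gamma$-valued, with any joint distribution. Let $S^*,V_1^*,\dots,V_t^*$ be independent, with the same individual distributions. Then
\[
\KL{S+V_1+\dots+V_t}{S^*+V_1^*+\dots+V_t^*}\le\sum_{i=1}^tI(V_i;\,S+V_1+\dots+V_{i-1}).
\]
\end{lem}

\begin{proof}
Put $P_i=S+V_1+\dots+V_i$ and $Q_i=S^*+V_1^*+\dots+V_i^*$. By~\ref{E2} and~\ref{E3},
\[
\KL{P_i}{Q_i}\le\KL{(P_{i-1},V_i)}{(Q_{i-1},V_i^*)}=I(V_i;P_{i-1})+\KL{P_{i-1}}{Q_{i-1}}.
\]
Since $\KL{P_0}{Q_0}=0$, the lemma follows by induction.
\end{proof}

We apply these lemmas to a partition of the columns into parts with sum zero, as in Ruzsa's definition of the genus of an equation~\cite{ruzsa}.

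\begin{defn}
A \emph{decomposition} of a matrix is a partition of its columns into a family of cancelling pairs $(v_1,-v_1),\dots,(v_t,-v_t)$, called the \emph{reservoir}, and a family of sequences with sum zero, called \emph{loops}. For a loop $K=(c_1,\dots,c_r)$ we write $c_K=c_r$ for its last column. Its \emph{corners} are the partial sums $c_1+\dots+c_i$ with $1\le i\le r-2$.
\end{defn}

Corners are always counted with multiplicity. Note that a loop of length two has none.

\begin{lem}\label{lem:main}
Fix a decomposition of an $(m\times k)$-system $L$ and a non-empty set $A\subseteq\Fqn$. Let $X$, $Y_1,\dots,Y_t$ and $X_K$, one for each loop $K$, be independent and uniform on $A$. Put
\[
S=\sum_{i=1}^tv_iY_i,\qquad P=S-\sum_Kc_KX_K,\qquad \delta(b)=H(S+bX)-H(S)\quad(b\in\F_q^m).
\]
Then $\log\rho_L(A)\ge\Delta(P)-\sum_b\delta(b)$, where $b$ runs over the corners of all the loops.
\end{lem}

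\begin{proof}
Let $\Gamma=(\Fqn)^m$. Going through the loops one at a time, write down for each $K=(c_1,\dots,c_r)$ the random variables $c_1X_K,\dots,c_{r-1}X_K$. Call the resulting list $V_1,V_2,\dots$. As every loop has sum zero, $P=S+\sum_\ell V_\ell$. Let $Q=S^*+\sum_\ell V_\ell^*$ be as in Lemma~\ref{lem:decouple}, and independent of $P$. Then
\[
Q-P=S^*-S+\sum_\ell V_\ell^*+\sum_Kc_KX_K
\]
is distributed as the sum, over all columns of $L$, of that column times its own independent uniform element of $A$. Hence $\rho_L(A)=|\Gamma|\,\Pr(P=Q)$. By Lemma~\ref{lem:jensen}, it remains to show that $\KL{P}{Q}\le\sum_b\delta(b)$.

Suppose that $V_\ell=c_iX_K$. Then $S+V_1+\dots+V_{\ell-1}=S+S'+bX_K$, where $b=c_1+\dots+c_{i-1}$ and $S'$ is the contribution of the earlier loops. The variables $S,S',X_K$ are independent, so~\ref{E2} and~\ref{E4} give
\[
I(V_\ell;S+S'+bX_K)\le I(X_K;S+S'+bX_K)=H(S+S'+bX_K)-H(S+S')\le\delta(b).
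\]
For $i=1$ we have $b=0$ and $\delta(b)=0$. For $2\le i\le r-1$ the vector $b$ runs over the corners of $K$. Lemma~\ref{lem:decouple} completes the proof.
\end{proof}

Next we choose a reservoir for which the corners cost no more than $\Delta(P)$. Below, $\pm v$ denotes the unordered cancelling pair $v,-v$.

\begin{prop}\label{prop:lists}
Let $m\ge2$ and let $R$ be a translation-invariant $m\times u$ matrix whose first row is Sidorenko or zero. There are lists $B_2,\dots,B_m$ of elements of $\F_q^\times$, each of length at most $(m^2-1)u$, with the following property.

Let $L$ be a system obtained from $R$ by appending cancelling pairs, and let $\pm a_1,\dots,\pm a_d$ be the non-zero entries of the first row of $L$. Suppose that, for each $2\le j\le m$, the appended pairs include a separate pair $\pm\lambda e_j$ for each term $\lambda$ of $B_j$ and for each term $\lambda$ of $(a_1,\dots,a_d)$. Then $\rho_L(A)\ge1$ for all $n$ and all non-empty $A\subseteq\Fqn$.
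\end{prop}

\begin{proof}
Arrange the columns of $R$ with non-zero first entry into pairs $(c_i,c_i')$, $1\le i\le h$, whose first entries sum to zero. Write $c_i+c_i'=\sum_{j=2}^m\gamma_{ij}e_j$. Using the columns of $R$, and one auxiliary pair $\pm\gamma_{ij}e_j$ for each non-zero $\gamma_{ij}$, form the following loops.
\begin{itemize}
\item For $1\le i\le h$, the loop $K_i$ consists of the auxiliary columns $-\gamma_{ij}e_j$, followed by $c_i'$ and $c_i$.
\item The loop $K_0$ consists of all the auxiliary columns $\gamma_{ij}e_j$ and the remaining columns of $R$, in any order. (It is omitted if empty.)
\end{itemize}
Each $K_i$ with $i\ge1$ has sum zero, and hence so does $K_0$, because $R$ is translation invariant. Every corner of these loops has first entry zero. Since $h\le u/2$, the number of corners is at most
\[
(m-1)h+(m-1)h+(u-2h)\le(m-1)u.
\]
Let $C_j$ be the list that contains $m-1$ copies of $b_j$ for each corner $b$ with $b_j\ne0$. Let $B_j$ consist of $C_j$ together with the non-zero $\gamma_{ij}$, $1\le i\le h$. Its length is at most $(m-1)^2u+u/2\le(m^2-1)u$.

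Now let $L$ be as in the statement. Its appended pairs include the auxiliary pairs, so the loops above are available. Take as the reservoir the pairs $\pm\lambda e_j$ that correspond to the terms of $C_j$ and of $(a_1,\dots,a_d)$, for $2\le j\le m$. Make every other appended pair a loop of length two. This decomposition of $L$ has no further corners. We use the notation of Lemma~\ref{lem:main}.

The reservoir vanishes in the first row. Each loop either vanishes in the first row, or has exactly two non-zero entries there, one of them in its last column. So, after changing the signs of some $a_i$, the first coordinate $T$ of $P$ is distributed as $a_1X_1+\dots+a_dX_d$, with the $X_i$ independent and uniform on $A$. By~\ref{E1},
\begin{equation}\label{eq:gain}
\Delta(P)\ge\Delta(T).
\end{equation}

By ordering each pair in the reservoir suitably, we may assume that $S=(0,S_2,\dots,S_m)$, where $S_2,\dots,S_m$ are independent and
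\[
S_j=T_j+\beta_1Z_1+\dots+\beta_rZ_r.
\]
Here $(\beta_1,\dots,\beta_r)=C_j$, the summands are independent, $T_j$ is distributed as $T$, and each $Z_\ell$ is uniform on $A$. For $\beta\in\F_q$ put $\delta_j(\beta)=H(S_j+\beta X)-H(S_j)$. By~\ref{E4},
\[
\delta_j(\beta_\ell)\le H(T_j+\beta_1Z_1+\dots+\beta_\ell Z_\ell)-H(T_j+\beta_1Z_1+\dots+\beta_{\ell-1}Z_{\ell-1}).
\]
The right-hand side telescopes when summed over $\ell$. By the definition of $C_j$ we obtain
\begin{equation}\label{eq:loss}
(m-1)\sum_b\delta_j(b_j)=\sum_{\ell=1}^r\delta_j(\beta_\ell)\le H(S_j)-H(T)\le\Delta(T),
\end{equation}
where $b$ runs over the corners. Finally, every corner has $b_1=0$, so $\delta(b)\le\sum_{j=2}^m\delta_j(b_j)$ by~\ref{E1}. Summing~\eqref{eq:loss} over the $m-1$ values of $j$ gives $\sum_b\delta(b)\le\Delta(T)$. With~\eqref{eq:gain} and Lemma~\ref{lem:main}, this shows that $\log\rho_L(A)\ge0$.
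\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $R$ consist of $u=u(L)$ columns such that the others split into cancelling pairs. Then $R$ is translation invariant and its first row is Sidorenko or zero. Fix $\lambda\ne0$ and $j\ge2$. At least $\nu(\lambda)+(2m^2-1)u$ columns outside $R$ are equal to $\lambda e_j$.

If $q$ is odd, there are at least this many pairs $\pm\lambda e_j$, while Proposition~\ref{prop:lists} asks for at most $\nu(\lambda)+(m^2-1)u$. If $q$ is even, there are at least half this many, while the proposition asks for at most $\nu(\lambda)/2+(m^2-1)u$. In both cases the proposition applies.
\end{proof}

\begin{rem}\label{rem:basis}
Row operations on rows $2,\dots,m$ do not change $u(L)$ or the first row. So in Theorem~\ref{thm:crit} we may replace $e_2,\dots,e_m$ by any basis of $W=\{v\in\F_q^m:v_1=0\}$.
\end{rem}

\section{Proofs of Theorems~\ref{thm:typical}, \ref{thm:two} and~\ref{thm:sub}}\label{sec:char}

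We start with the necessary condition~\eqref{eq:nec}. It follows from~\cite[Theorems~1.1 and~1.2]{klm} and~\cite{fpz}. For completeness we give the proof, which is the random Fourier coefficient argument of Fox, Pham and Zhao.

\begin{lem}\label{lem:nec}
A Sidorenko system $L$ is translation invariant and induces a Sidorenko equation of length $s(L)$.
\end{lem}

\begin{proof}
The set $\{1\}\subseteq\F_q$ must contain a solution, so $L$ is translation invariant. Let $\chi$ be a non-trivial additive character of $\F_q$, and let $\theta_a$, for $a\in\F_q^\times$, be complex numbers of modulus one with $\theta_{-a}=\overline{\theta_a}$. For small $\eta>0$, the function $f(x)=q^{-1}\big(1+\eta\sum_a\theta_a\chi(ax)\big)$ is a probability distribution. Write $s=s(L)$. By orthogonality, the quantity in Observation~\ref{obs:weights} equals
\[
1+\sum_{\phi}\prod_{i:\phi_i\ne0}\eta\,\theta_{\phi_i}=1+\eta^s\Theta+O(\eta^{s+1}).
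\]
Here $\phi$ runs over the induced equations, and the real number $\Theta$ is the sum of $\prod_{i:\phi_i\ne0}\theta_{\phi_i}$ over those of length $s$.

Choose the $\theta_a$ uniformly at random subject to the constraints (for even $q$ they are independent signs). If no equation of length $s$ is Sidorenko, then every term of $\Theta$ has mean zero. Also $\Theta>0$ whenever all the $\theta_a$ are close to $1$, which has positive probability. So $\Theta<0$ for some choice, contradicting Observation~\ref{obs:weights} when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Subdividing a variable with column $c$ appends a pair $\pm\lambda c$. This does not affect translation invariance, or whether a given combination of the rows is Sidorenko. The new variables appear in a combination exactly when the old one does, so minimality is not affected either. Shortest equations are minimal, and therefore Lemma~\ref{lem:nec} shows that the conditions are necessary.

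Conversely, let $L$ be translation invariant with a minimal Sidorenko equation $E$. We may assume that $m\ge2$ and that $E$ is the first row. By minimality, the only induced equations supported within the support of $E$ are its multiples. So the columns outside this support have rank $m-1$, and after row operations on rows $2,\dots,m$ they include $e_2,\dots,e_m$. By subdividing the corresponding $m-1$ variables we can append any pairs $\pm\lambda e_j$, without changing the non-zero entries of the first row. Append those required by Proposition~\ref{prop:lists} with $R=L$. This takes at most $(m-1)\big(k+(m^2-1)k\big)\le m^3k$ steps. Subdivision preserves irredundancy, so the resulting system is Sidorenko.
\end{proof}

Theorems~\ref{thm:typical} and~\ref{thm:two} both follow from the next proposition. Every $m$-dimensional row space containing $E$ is represented by the same number of matrices with first row $E$, so it does not matter which of these we count.

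\begin{prop}\label{prop:random}
For all $q$, $m\ge2$ and $\eps>0$ there is $c>0$ such that the following holds for large $k$. Let $E$ be a translation-invariant equation on $x_1,\dots,x_k$ of length $s\ge3$, in which no non-zero coefficient occurs more than $\mu$ times, where
\[
(q^{m-1}-1)\mu+s\le(1-\eps)k.
\]
Then all but a proportion $e^{-ck}$ of the translation-invariant $(m\times k)$-systems $L$ with first row $E$ and no free variables have the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every induced equation that is not a multiple of $E$ is longer than $E$.
\item $L$ is Sidorenko if and only if $E$ is.
\end{enumerate}
\end{prop}

\begin{proof}
Put $w=q^{m-1}$ and $\eta=\eps/(10m^2q^{2m})$. Choose the columns independently, each uniformly among the non-zero vectors with the first entry prescribed by $E$. Let $N(v)$ be the number of columns equal to $v$, and call the matrix \emph{typical} if $|N(v)-\E N(v)|\le\eta k$ for all $v\in\F_q^m$. By Hoeffding's inequality, this fails with probability at most $2q^me^{-2\eta^2k}$. The last $m-1$ entries of a column in the support of $E$ are uniform on $\F_q^{m-1}$, so the matrix is translation invariant with probability exactly $1/w$. It therefore suffices to show that every typical translation-invariant matrix $L$ has rank $m$ and satisfies (i) and (ii).

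Fix a combination of the rows that involves some row other than the first. Each of its entries is non-zero with probability at least $1-1/q\ge1/2$, and its length is a sum of at most $q^m$ of the numbers $N(v)$. So in $L$ its length is at least $k/2-q^m\eta k>(1-\eps)k/2$. Since $s\le(q-1)\mu\le(w-1)\mu$, the hypothesis gives $s\le(1-\eps)k/2$. This proves (i), and shows that $L$ has rank $m$ and is irredundant. If $E$ is not Sidorenko, then neither is $L$, by (i) and Lemma~\ref{lem:nec}.

Suppose that $E$ is Sidorenko. Then $\E N(v)=\E N(-v)$ for all $v$, so $u(L)\le q^m(2\eta k+1)$. For $\lambda\ne0$, $j\ge2$ and large $k$ we have
\[
N(\lambda e_j)\ge\frac{k-s}{w-1}-\eta k\ge\mu+\frac{\eps k}{w}-\eta k\ge\mu+2m^2u(L).
\]
Thus $L$ is Sidorenko by Theorem~\ref{thm:crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Apply Proposition~\ref{prop:random} with $\mu=s$ and $\eps=1/2$, noting that $q^{m-1}s\le k/2$.
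\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We may assume that $q\ge3$ or $s$ is even, as otherwise there are no such systems. Then $s$ independent uniform elements of $\F_q^\times$ sum to zero with probability
\[
\frac{1+(-1)^s(q-1)^{1-s}}{q}\ge\frac1{2q}.
\]
By Hoeffding's inequality, all but a proportion $e^{-\Omega(k)}$ of the translation-invariant equations $E$ of length $s$ therefore have no non-zero coefficient occurring more than $\mu=(s+\eps k)/(q-1)$ times. Proposition~\ref{prop:random} applies to these, because $(q-1)\mu+s=2s+\eps k\le(1-\eps)k$.

Consider all translation-invariant $(2\times k)$-systems that have no free variables and a first row of length $s$. Each possible first row has the same number of completions, so all but a proportion $e^{-\Omega(k)}$ of these matrices satisfy (i) and (ii). Every row space counted in the theorem is represented among these matrices, and those with a unique shortest equation are represented the least often. The theorem follows.
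\end{proof}

Over $\F_2$ the asymmetry is bounded in terms of $m$, and no randomness is needed. Frederickson and Yepremyan~\cite{fy} conjectured that all translation-invariant binary systems are Sidorenko. We obtain this whenever the shortest equation is well separated from the others.

\begin{cor}\label{cor:binary}
Let $L$ be a translation-invariant $(m\times k)$-system over $\F_2$, where $m\ge2$. If all induced equations but one have length at least $2^ms(L)+4^mm^2$, then $L$ is Sidorenko.
\end{cor}

\begin{proof}
Make the shortest equation the first row. It has even length $s=s(L)$, so it is Sidorenko. Call $v\in W$ \emph{heavy} if it occurs at least $s+2^{m+1}m^2$ times as a column. If the heavy vectors did not span $W$, then some linear functional would vanish on them but not on $W$. This would give a second equation of length less than $s+2^{m-1}(s+2^{m+1}m^2)\le2^ms+4^mm^2$. So $W$ has a basis of heavy vectors. As $u(L)\le2^m$, Theorem~\ref{thm:crit} and Remark~\ref{rem:basis} apply.
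\end{proof}

\section{Sidorenko systems without a tree template}\label{sec:templates}

In this section we prove Theorem~\ref{thm:questions}. Part (i) is given by the following example, which shows the method in its simplest form.

\begin{example}\label{ex:nine}
Let $q\ge3$, choose $a,b,c\in\F_q^\times$ with $a+b+c=0$, and let $L$ be the system
\[
x_1+x_2=x_3+x_4=x_5+x_6+ax_7+bx_8+cx_9.
\]
Every induced equation other than a multiple of $x_1+x_2=x_3+x_4$ has length $7$ or $9$, and so is not Sidorenko. To see that $L$ is Sidorenko, let $X,X_1,\dots,X_9$ be independent and uniform on $A$. Put $T=X_1+X_2$ and $Q=X_5+X_6+aX_7+bX_8+cX_9$, with probability mass functions $p_T$ and $p_Q$. By Jensen's inequality,
\[
\log\rho_L(A)=\log\E\big[q^np_T(T)\cdot q^np_Q(T)\big]\ge2\Delta(T)-\KL{T}{Q}.
\]
Since $T=T+aX+bX+cX$, Lemma~\ref{lem:decouple} gives
\[
\KL{T}{Q}\le\big(H(T+aX)-H(T)\big)+\big(H(T+(a+b)X)-H(T)\big)\le2\Delta(T).
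\]
Hence $\rho_L(A)\ge1$.
\end{example}

\begin{rem}
For odd $q$ this behaviour is the rule. In the proof of Proposition~\ref{prop:random}, fix a combination of the rows that involves some row other than the first. The number of its entries equal to $1$, minus the number equal to $-1$, is a sum of $k$ independent symmetric $\{0,\pm1\}$-valued variables, each non-zero with probability at least $2/q$. It therefore vanishes with probability $O(k^{-1/2})$. So if $E$ is Sidorenko, then almost every system in Theorem~\ref{thm:typical} is Sidorenko and induces no Sidorenko equation besides the multiples of $E$. Such a system has no graph template at all.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:questions}(ii)]
We construct forms $L_1,\dots,L_4$, with indices taken modulo $4$. A \emph{position of weight} $\alpha\in\F_q^4$ consists of four new variables $x^{(1)},\dots,x^{(4)}$, and contributes $\alpha_i(x^{(i)}-x^{(i+1)})$ to $L_i$ for each $i$. Enumerate $(\F_q^\times)^4$ as $\alpha^1,\dots,\alpha^h$, and take $5^t$ positions of weight $\alpha^t$ for each $t$. Call these the \emph{core} positions and let $M$ be their number. In addition, take $N=130M$ \emph{padding} positions of weight $(0,\lambda,\lambda,\lambda)$ for each $\lambda\in\F_q^\times$. The resulting system $L$ is translation invariant and has a $C_4$ template.

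Let $U$ be the span of $L_1,L_3$ and let $U'$ be the span of $L_2,L_4$. In each case the two forms have disjoint supports, each of size at least $2M$.

\begin{claim}\label{claim:planes}
If $z\in\F_q^4$ has two cyclically consecutive non-zero entries, then $\sum_iz_iL_i$ is non-zero and not Sidorenko.
\end{claim}

\begin{proof}
Define the \emph{imbalance} of a collection of coefficients at $a\in\F_q^\times$ to be the number of occurrences of $a$ minus the number of occurrences of $-a$. It suffices to show that the imbalance of $\sum_iz_iL_i$ is not identically zero. The padding positions for $\lambda$ and $-\lambda$ cancel each other. A core position of weight $\alpha$ contributes the four coefficients $\beta_i-\beta_{i-1}$, where $\beta_i=z_i\alpha_i$, and every $\beta$ with the same support as $z$ arises in this way. Up to rotation, one of
\[
(1,-1,0,0),\qquad(1,-1,-1,0),\qquad(1,-1,\gamma,\gamma)\quad\text{with }\gamma\notin\{0,\pm1\}
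\]
has this support. Each of these gives exactly three non-zero coefficients, and hence a non-zero imbalance. Let $t$ be the largest index for which $\alpha^t$ gives a non-zero imbalance, say at $a$. The positions of weight $\alpha^t$ contribute at least $5^t$ in absolute value at $a$, and the earlier ones contribute at most $4(5+\dots+5^{t-1})<5^t$.
\end{proof}

By the claim, $L$ has rank $4$ and all its Sidorenko equations lie in $U\cup U'$. In particular $L$ is irredundant. A padding position has columns $-\lambda e_4$, $\lambda e_2$, $\lambda(e_3-e_2)$ and $\lambda(e_4-e_3)$. So $u(L)\le4M$, and every non-zero multiple of $e_2$, $e_3-e_2$ and $e_4$ occurs at least $N$ times. The first row is Sidorenko of length $2M$, and $N=2M+2\cdot4^2\cdot4M$. By Theorem~\ref{thm:crit} and Remark~\ref{rem:basis}, $L$ is Sidorenko.

Suppose that the row space $U\oplus U'$ is spanned by non-zero forms with a template which is a forest. Each of these forms is Sidorenko, so lies in $U$ or $U'$, and each of the two planes is spanned by the forms that it contains. Let $B$ be the tuple at a leaf. Every non-zero combination of the forms on edges at $B$ is Sidorenko and has exactly half of its support in $B$. The span of these forms is thus contained in $U\cup U'$, and hence in one of the two planes. The other plane is spanned by forms that do not involve $B$. We conclude that one of the planes contains a non-zero form $\phi$, at least half of whose variables do not appear in the other plane.

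Every variable appears in $L_2$ or $L_4$, so $\phi\notin U$. The variables that do not appear in $U$ are the $x^{(1)}$ and $x^{(2)}$ of the padding positions. They account for $(q-1)N$ of the $2M+2(q-1)N$ variables of $L_2$, and likewise for $L_4$. This is less than half, so $\phi\notin U'$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:graph}}\label{sec:graphs}

Formally, a graph $F$ is Sidorenko if it has at least $p^{e(F)}N^{v(F)}$ homomorphisms to every graph $G$ with $N$ vertices and $pN^2/2$ edges. In the next proposition an even cycle plays the role of the short equation.

\begin{prop}\label{prop:ears}
Let $F_0$ be a connected graph with $v$ vertices and exactly one cycle. Let $F$ be obtained from $F_0$ by adding $r$ paths of length at least $(2r+3)v$, each with its ends in $F_0$ and with its own new internal vertices. If $F$ is bipartite, then it is Sidorenko.
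\end{prop}

\begin{proof}
Let $G$ be as above with $p>0$, and let $W_0,W_1,\dots$ be the stationary random walk on $G$, so that $(W_0,W_1)$ is a uniform ordered edge. Put
\[
h_0=H(W_0)\le\log N,\qquad h=H(W_1\mid W_0)=\log(pN^2)-h_0,\qquad I_t=I(W_0;W_t).
\]
By the chain rule,
\begin{equation}\label{eq:bridge}
H(W_1,\dots,W_{t-1}\mid W_0,W_t)=th-h_0+I_t.
\end{equation}
The Markov property gives $I_t-I_{t+1}=I(W_0;W_t\mid W_{t+1})\ge0$. These differences are non-increasing in $t$, by stationarity and because $I(W_0;W_{t+1}\mid W_{t+2})\le I(W_1;W_{t+1}\mid W_{t+2})$. Let $2d\le v$ be the length of the cycle of $F_0$. Since the differences with $t\ge d$ sum to at most $I_d$, we have
\begin{equation}\label{eq:convex}
I_t-I_{t+a}\le\frac{a\,I_d}{t-d+1}\qquad\text{for all }t\ge d\text{ and }a\ge0.
\end{equation}

We construct a random homomorphism $\psi\colon F\to G$. Fix a vertex $o$ of the cycle, which splits into two paths of length $d$ starting at $o$. Map the first path to a stationary walk, and the second to a conditionally independent copy of it given the two ends. Extend $\psi$ outwards to the rest of $F_0$ by independent steps of the walk. By~\eqref{eq:bridge}, the restriction of $\psi$ to $F_0$ has entropy
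\[
(h_0+dh)+(dh-h_0+I_d)+(e(F_0)-2d)h=e(F_0)h+I_d.
\]
If $x$ is at distance $a$ from $o$ in $F_0$, then $(\psi(o),\psi(x))$ is distributed as $(W_0,W_a)$.

Now treat the added paths in turn. Suppose that one of them has length $\ell$ and ends $x,y$, at distances $a,b\le v$ from $o$ in $F_0$. As $F$ is bipartite, $t=(\ell-a-b)/2$ is an integer, and $t\ge rv+d$. Let $Z$ be the end of a fresh walk of length $t$ from $\psi(o)$. By reversibility, $(\psi(x),Z)$ and $(\psi(y),Z)$ are distributed as $(W_0,W_{t+a})$ and $(W_0,W_{t+b})$. Map the vertex at distance $t+a$ from $x$ along the path to $Z$. Map each of the two resulting segments to a fresh walk conditioned on its ends. By~\eqref{eq:bridge} and~\eqref{eq:convex}, this increases the entropy by
\[
(h_0-I_t)+\big((t+a)h-h_0+I_{t+a}\big)+\big((t+b)h-h_0+I_{t+b}\big)\ge\ell h-h_0-\frac{I_d}{r}.
\]
Adding up, and using $v(F)=e(F)-r$, we find that
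\[
H(\psi)\ge e(F)h-rh_0=e(F)\log(pN^2)-(e(F)+r)h_0\ge\log\big(p^{e(F)}N^{v(F)}\big).
\]
The number of homomorphisms is at least $\exp H(\psi)$, so $F$ is Sidorenko.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Trees are Sidorenko~\cite{sid}, as are disjoint unions of Sidorenko graphs. So consider a connected bipartite graph that contains a cycle. Let $F_0$ be a spanning tree together with one more edge, and replace each of the $r$ remaining edges by a path of odd length at least $(2r+3)v(F_0)$. The result is bipartite, and is Sidorenko by Proposition~\ref{prop:ears}. An arbitrary graph can first be made bipartite by subdividing each edge once.
\end{proof}

\section{Discussion and further research directions}

We have characterised Sidorenko systems up to subdivision, and up to an exponentially small proportion among those with a short equation. This does not decide the property for every individual system. Indeed, \eqref{eq:nec} can fail to be sufficient even when the shortest equation is an additive quadruple and all the others are arbitrarily long.

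\begin{example}\label{ex:exception}
Let $p$ be a large prime and $t\ge1$, and consider the translation-invariant system
\[
x_1+x_2=x_3+x_4,\qquad y_1+\dots+y_{pt}=0
\]
over $\F_p$. Put $\theta=3\log p$, and let each variable independently be $1$ with probability $\theta/(pt)$ and $0$ otherwise. The second equation can hold only if none, or at least $p$, of the $y_i$ are equal to $1$. This has probability at most $e^{-\theta}+\theta^p/p!<p^{-2}$. By Observation~\ref{obs:weights}, the system is not Sidorenko.
\end{example}

It would be interesting to extend the range of lengths in Theorems~\ref{thm:typical} and~\ref{thm:two}. In a random $(2\times k)$-system with no free variables and a first row of length $s$, the other equations have length about $k-s/q$. So the first row remains the shortest until $s$ is about $qk/(q+1)$. Our argument stops at $k/2$, because the reservoir has to contain a copy of the short equation.

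\begin{ques}
Does Theorem~\ref{thm:two} remain true for all $3\le s\le\big(\frac{q}{q+1}-\eps\big)k$?
\end{ques}

More generally, we always pay for the asymmetry with the surplus of one equation, and we do not know how to combine the surpluses of several equations of comparable length. Corollary~\ref{cor:binary} suggests the following test case.

\begin{ques}
Let $m$ be fixed. Is every translation-invariant system $L$ of $m$ equations over $\F_2$ Sidorenko once $s(L)$ is large enough?
\end{ques}

\end{document}
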